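\documentclass[reqno,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\op}{o_{\mathrm p}}
\newcommand{\Op}{O_{\mathrm p}}
\newcommand{\mc}{m_{\mathrm c}}
\newcommand{\G}{G^{\alpha}_{n,m}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Preferential attachment on a fixed vertex set:\\ a short proof of the giant component theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the random graph process on $n$ vertices in which each new edge joins two non-adjacent vertices $u,v$ with probability proportional to $(d_u+\alpha)(d_v+\alpha)$, where $d_u,d_v$ are their current degrees. Janson and Warnke found the size of its giant component throughout the supercritical phase, by reducing the problem to the phase transition of the configuration model. We give a short proof of their theorem from first principles, with a better error term. We compare the process with a random graph that has independent Gamma vertex weights, and read off the components of that graph from one sum of independent step functions.
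\end{abstract}

\section{Introduction}
Many random graph processes acquire a giant component in the same way as the Erd\H{o}s--R\'enyi process. When the number of edges exceeds a critical value by a factor $1+\eps$, there is a unique component of order $\eps n$, provided that $\eps^3n\to\infty$. The delicate part of such a result is usually the range $\eps\to0$.

This paper concerns a process with preferential attachment. Given $\alpha\in(0,\infty)$, begin with no edges on the vertex set $[n]=\{1,\dots,n\}$. In each step join two distinct non-adjacent vertices, choosing the pair $uv$ with probability proportional to $(d_u+\alpha)(d_v+\alpha)$, where $d_v$ is the current degree of~$v$. Let $\G$ be the simple graph obtained after $m$ steps. We write $L_1$ and $L_2$ for the numbers of vertices in the largest and second largest components of a graph, with $L_2=0$ if the graph is connected.

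Pittel~\cite{Pittel} located the phase transition at
\[
\mc:=\frac{n}{2(1+1/\alpha)}.
\]
For fixed $\alpha$ and $m=\mc(1+\eps)$ he found the asymptotics of $L_1$ by enumeration when $\eps^4n\to\infty$, and conjectured that $\eps^3n\to\infty$ suffices. Janson and Warnke~\cite{JW} proved this, and also let $\alpha$ depend on~$n$. Their proof rests on two theorems of Janson and Luczak~\cite{JL} about the configuration model. Recently Chen~\cite{Chen} used the same reduction in determining $L_1$ in the barely subcritical phase.

Our aim is a proof of the Janson--Warnke theorem that needs no earlier result on random graphs. Its tools are the inequalities of Markov, Chebyshev and Doob, and textbook properties of the exponential and Gamma distributions.

\subsection{Main results}\label{sec:main}
For $\alpha\in(0,\infty]$, $\eps>0$ and $q,s\ge0$, define
\begin{equation}\label{eq:def}
\ph_q(s):=\Bigl(1+\frac s\alpha\Bigr)^{-\alpha-q},\qquad
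t:=\frac{1+\eps}{1+1/\alpha},\qquad
f(s):=t\bigl(1-\ph_1(s)\bigr),
\end{equation}
where $\ph_q(s):=e^{-s}$ and $1/\alpha:=0$ if $\alpha=\infty$. The function $f$ is strictly concave and less than $t$, with $f(0)=0$ and $f'(0)=1+\eps$. It therefore has exactly one positive fixed point $\sigma$, and $\sigma<t$. Put
\begin{equation}\label{eq:rho}
\rho_\alpha(\eps):=1-\ph_0(\sigma).
\end{equation}
This is the function $\rho_\alpha$ of~\cite{JW}; see Appendix~\ref{sec:app} for the change of variable. The following is \cite[Theorems~1.1--1.2]{JW}.

\begin{theorem}[Janson and Warnke]\label{thm:main}
Let $\alpha=\alpha(n)\to a\in(0,\infty]$, and let $\eps=\eps(n)$ satisfy $\eps=O(1)$ and $\eps^3n\to\infty$. For $m=\lfloor\mc(1+\eps)\rfloor$ we have
\[
L_1(\G)=(1+\op(1))\,\rho_a(\eps)n
\qquad\text{and}\qquad
L_2(\G)=\op(1)\cdot L_1(\G).
\]
The function $\rho_a$ is continuous, $0<\rho_a(\eps)<2\eps$, and $\rho_a(\eps)=2\eps/(1+2/a)+O(\eps^2)$ as $\eps\searrow0$.
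\end{theorem}

We prove it in a stronger form, which takes no extra work.

\begin{theorem}[Giant component with an error term]\label{thm:error}
Suppose that $\alpha=\alpha(n)\in(0,\infty)$ and $\eps=\eps(n)$ satisfy
\begin{equation}\label{eq:ass}
\alpha=\Omega(1),\qquad \eps=O(1),\qquad \eps^3n\to\infty.
\end{equation}
For $m=\lfloor\mc(1+\eps)\rfloor=\lfloor tn/2\rfloor$ we have
\[
L_1(\G)=\rho_\alpha(\eps)n+\Op\bigl(\sqrt{n/\eps}\bigr)
\qquad\text{and}\qquad
L_2(\G)=\Op\bigl(\sqrt{n/\eps}\bigr).
\]
\end{theorem}

The condition $\eps^3n\to\infty$ says exactly that $\sqrt{n/\eps}=o(\eps n)$. In the Erd\H{o}s--R\'enyi graph, $\sqrt{n/\eps}$ is the true order of the fluctuations of $L_1$; see~\cite{BR}.

\subsection{Comments}
The proof in~\cite{JW} passes to a multigraph, finds its degree sequence using birth processes, and conditions on that sequence. It then invokes~\cite{JL} separately for $\eps\to0$ and for $\eps=\Theta(1)$, and matches the two answers. We give the vertices independent weights and work with these in place of the degrees. The giant component problem then becomes easy enough to solve directly, by one argument for all $\eps$ and $\alpha$ in~\eqref{eq:ass}.

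Several of the ideas we use are known. The description of a P\'olya urn by normalized Gamma weights is classical, and it has been applied to the multigraph version of this process in~\cite{RS,Janson}. Our transfer lemma compares normalizing constants step by step, as in~\cite{Pittel,JW}, and controls them by the third moment of the degrees, as in~\cite{JW}. We bound that moment by a direct recursion, which replaces the degree sequence theorem and the stopping argument used there.

The exponential thresholds in Section~\ref{sec:thresholds} are Sellke's construction of an epidemic~\cite{Sellke}. Neal~\cite{Neal} used a weighted version, and in \cite[Appendix~A]{JLWH} the same thresholds are reused for growing sets of initial infectives. Limic's simultaneous breadth-first walk~\cite{Limic} is closely related. The work nearest to our Section~\ref{sec:giant} applies that walk to the fluctuations of the giant: Corujo, Lemaire and Limic~\cite{CLL} treat the Erd\H{o}s--R\'enyi graph, including $\eps\to0$, and Clancy~\cite{Clancy} treats strictly supercritical rank-one graphs. Tracking an exploration by a martingale is also the method of~\cite{NP,BR}. Finally, our uniqueness argument is a form of the familiar principle that an exploration from random roots meets large components early; compare~\cite{Aldous,JL}.

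\subsection{Organization}
Section~\ref{sec:structure} introduces the weighted graph and states four lemmas, which are proved in Section~\ref{sec:aux}. The theorems are proved in Section~\ref{sec:giant}. Section~\ref{sec:final} contains two remarks, and Appendix~\ref{sec:app} relates our formula for $\rho_\alpha$ to that of~\cite{JW}.

\section{Proof structure}\label{sec:structure}
Except in Lemma~\ref{lem:f}, which does not involve $n$, we assume \eqref{eq:ass} from now on, set $m=\lfloor tn/2\rfloor$, and take $n$ large. Note that $t=\Theta(1)$. Implicit constants may depend on a lower bound for $\alpha$ and an upper bound for~$\eps$. We write $x\ll y$ for $x=o(y)$, and \emph{whp} means with probability tending to one.

\subsection{A rank-one variant: reduction and auxiliary results}
Let $w_1,\dots,w_n$ be independent Gamma variables with shape $\alpha$ and rate $\alpha$. Thus
\begin{equation}\label{eq:gamma}
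\E w_v^d=\prod_{0\le j<d}(1+j/\alpha),\qquad
\E e^{-sw_v}=\ph_0(s),\qquad
\E\,w_ve^{-sw_v}=\ph_1(s).
\end{equation}
In particular $\E w_v=1$, and each fixed moment is $O(1)$. Given the weights, let each pair $uv$ of distinct vertices become an edge at an independent exponential time of rate $w_uw_v/n$. Write $H(\tau)$ for the graph at time $\tau$, and $H_m$ for the graph on $[n]$ formed by the first $m$ edges. The graph $H(\tau)$ is a rank-one random graph of the kind studied in~\cite{NR}. We prove the following two bounds for it; both concern quantities that can only grow when edges are added.

\begin{theorem}[Main rank-one result]\label{thm:H}
Let $\Delta=\Delta(n)$ satisfy $(\eps n)^{-1/2}\ll\Delta\ll\eps$, and let $\tau=t+o(\Delta)$. Then whp the graph $H(\tau)$ satisfies
\begin{equation}\label{eq:goal}
L_1\ge\rho_\alpha(\eps)n-C\Delta n
\qquad\text{and}\qquad
L_1+L_2\le\rho_\alpha(\eps)n+C\Delta n,
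\end{equation}
where the constant $C$ depends only on the lower bound for $\alpha$.
\end{theorem}

\subsubsection{Comparing $\G$ with $H_m$}
The moments in \eqref{eq:gamma} are the products that arise from the attachment rule. This is the reason for the next lemma.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $\mathcal B_n$ be a set of graphs on $[n]$. If $\Pr(H_m\in\mathcal B_n)\to0$, then $\Pr(\G\in\mathcal B_n)\to0$.
\end{lemma}

\subsubsection{Encoding the components by thresholds}\label{sec:thresholds}
Let $\tau>0$, and let $U_j$ be the set of vertices in the components of $H(\tau)$ that meet $[j]$, with $U_0=[0]=\varnothing$. Each difference $U_j\setminus U_{j-1}$ is empty or is a single component. Given the weights, let $T_1,\dots,T_n$ be independent exponential \emph{thresholds}, where $T_v$ has rate~$w_v$. For $U\subseteq[n]$ and $s\ge0$, put
\[
\mu(U):=\frac\tau n\sum_{v\in U}w_v,\qquad
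V(s):=\{v:T_v\le s\},\qquad
F(s):=\mu(V(s)).
\]

\begin{lemma}[Threshold construction]\label{lem:sellke}
The graph $H(\tau)$ and the thresholds can be coupled so that almost surely, for all $0\le j\le n$ and $s\ge0$:
\begin{enumerate}
\item[\upshape(a)] $U_j=[j]\cup V(\mu(U_j))$, and hence $F(\mu(U_j))\le\mu(U_j)$;
\item[\upshape(b)] if $\mu([j])+F(s)\le s$, then $U_j\subseteq[j]\cup V(s)$.
\end{enumerate}
\end{lemma}

\subsubsection{Approximating the function $F$}
The pairs $(w_v,T_v)$ are independent and identically distributed, so $F$ stays close to its mean.

\begin{lemma}[Concentration]\label{lem:F}
If $\tau=O(1)$, then $\E\sup_{0\le s\le2\sigma}\bigl|F(s)-\frac\tau tf(s)\bigr|=O\bigl(\sqrt{\sigma/n}\bigr)$.
\end{lemma}

The last lemma is calculus. Here $[\alpha_0,\infty]$ has its usual compact topology.

\begin{lemma}[Shape of $f$ and $\rho_\alpha$]\label{lem:f}
Fix $\alpha_0,\eps_0\in(0,\infty)$. Uniformly for $\alpha\in[\alpha_0,\infty]$ and $\eps\in(0,\eps_0]$:
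\begin{enumerate}
\item[\upshape(a)] $\sigma=\Theta(\eps)$, and $f(s)-s=\Theta(1)\cdot s(\sigma-s)$ for $0\le s\le2\sigma$;
\item[\upshape(b)] $\rho_\alpha(\eps)/\eps=2/(1+2/\alpha)+O(\eps)$, and this ratio extends to a positive continuous function on $[\alpha_0,\infty]\times[0,\eps_0]$.
\end{enumerate}
\end{lemma}

\subsection{Giant component heuristics}
The function $f(s)-s$ forms an arch of height $\Theta(\eps^2)$ over $[0,\sigma]$. The noise in $F$ has order $\sqrt{\eps/n}$, which is $o(\eps^2)$ precisely when $\eps^3n\to\infty$. So $F(s)>s$ on nearly all of $(0,\sigma)$, and by Lemma~\ref{lem:sellke}(a) the sequence $\mu(U_j)$ has to cross this range in one jump. That jump is the giant component, and it has about $|V(\sigma)|\approx\rho_\alpha(\eps)n$ vertices. By part~(b), the first $\sqrt{\eps n}$ vertices reach little else, although they are numerous enough to meet a second large component if there were one.

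\section{Proofs of auxiliary results}\label{sec:aux}

\subsection{Proof of Lemma~\ref{lem:transfer}: transfer}
For the graph $G^\alpha_{n,i}$ with $i\le m$, write $d_v(i)$ for the degree of $v$, and put
\[
x_v:=1+\frac{d_v(i)}\alpha,\qquad
S_i:=\sum_vx_v=n+\frac{2i}\alpha,\qquad
Z_i:=\sum_{uv\text{ a non-edge}}2x_ux_v.
\]
The last sum is over unordered pairs of distinct vertices. A non-edge $uv$ is added next with probability $2x_ux_v/Z_i$. We have $S_i=O(n)$ and, since $x_v\ge1$, also $Z_i\ge n(n-1)-2i\ge n^2/2$.

Let $Y:=\sum_v(1+d_v(m))^3$, so that $Y\ge n$. Given the first $i$ steps, the next edge contains $v$ with probability at most $2x_vS_i/Z_i=O\bigl((1+d_v(i))/n\bigr)$. If it does, then $(1+d_v(i))^3$ grows by at most $7(1+d_v(i))^2$. Each step thus multiplies $\E(1+d_v(i))^3$ by at most $1+O(1/n)$, and so $\E Y=O(n)$.

Now fix a sequence of $m$ distinct edges. It determines the $Z_i$, the final degrees $d_v$, and~$Y$. Let $p_G$ and $p_H$ be the probabilities that the two processes begin with this sequence. Collecting the factors that belong to each vertex and using \eqref{eq:gamma}, we get
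\[
p_G=\frac{2^m\prod_v\E w_v^{d_v}}{\prod_{i<m}Z_i}.
\]
Let $W:=\sum_vw_v$. Given the weights, the process $H$ picks each new edge $uv$ among the non-edges with probability proportional to $2w_uw_v$, and the normalizing sum is at most~$W^2$. A sum of independent Gamma variables with a common rate is independent of the vector of proportions $(w_v/W)_v$. Moreover $W$ is Gamma with shape $\alpha n$ and rate $\alpha$, so $\E W^{2m}=\prod_{j<2m}(n+j/\alpha)$. Hence
\begin{equation}\label{eq:pH}
p_H\ge2^m\,\E\prod_v\Bigl(\frac{w_v}W\Bigr)^{d_v}
=\frac{2^m\prod_v\E w_v^{d_v}}{\E W^{2m}}
=\frac{2^m\prod_v\E w_v^{d_v}}{\prod_{i<m}S_i(S_i+1/\alpha)}.
\end{equation}
At step $i$, the inequality $2x_ux_v\le x_u^2+x_v^2$ gives
\[
S_i^2-Z_i=\sum_vx_v^2+\sum_{uv\text{ an edge}}2x_ux_v\le\sum_v(1+d_v(i))x_v^2=O(Y).
\]
Also $S_i/\alpha=O(Y)$. As $Z_i\ge n^2/2$ and $m=O(n)$, there is a constant $B$ such that
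\[
\frac{p_G}{p_H}\le\prod_{i<m}\Bigl(1+\frac{S_i^2-Z_i+S_i/\alpha}{Z_i}\Bigr)\le e^{BY/n}.
\]
For fixed $K>0$, sum over the sequences that have $Y\le Kn$ and produce a graph in $\mathcal B_n$. With Markov's inequality for $Y$, this gives
\[
\Pr(\G\in\mathcal B_n)\le e^{BK}\,\Pr(H_m\in\mathcal B_n)+O(1/K).
\]
Let $n\to\infty$ and then $K\to\infty$.\qed

\subsection{Proof of Lemma~\ref{lem:sellke}: threshold construction}
Condition on the weights. We explore $H(\tau)$ using a set $R$ of reached vertices and a set $P\subseteq R$ of processed vertices, both initially empty. Round $j=1,\dots,n$ starts by putting $j$ into $R$, if it is not there already. Then, as long as $P\ne R$, we add the smallest $u\in R\setminus P$ to $P$, and add to $R$ all neighbours of $u$ outside~$R$. Round $j$ ends with $P=R=U_j$. No pair is tested twice. So when $u$ is processed, given the past, the vertices $v\notin R$ are added independently with probabilities $1-e^{-\tau w_uw_v/n}$.

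Run the procedure again with a different rule: after adding $u$ to $P$, add to $R$ all $v\notin R$ with $T_v\le\mu(P)$. Before this step, given the past, the thresholds of the vertices outside $R$ are independent and conditioned only to exceed the old value of $\mu(P)$. That value now increases by $\tau w_u/n$. By the lack of memory of the exponential distribution, the transition probabilities are the same as before. We may therefore couple the two runs so that they agree.

Under the second rule, $R=[j]\cup V(\mu(P))$ after each step of round~$j$. At the end of the round this is~(a). For (b), let $A:=[j]\cup V(s)$, so that $\mu(A)\le s$ by hypothesis. During the first $j$ rounds, $P\subseteq A$ implies $\mu(P)\le s$ and hence $R\subseteq A$. Vertices enter $P$ only from $R$, so by induction neither set leaves~$A$.\qed

\subsection{Proof of Lemma~\ref{lem:F}: concentration}
By \eqref{eq:gamma}, $\E F(s)=\tau\,\E w_1(1-e^{-sw_1})=\frac\tau tf(s)$. Given the weights, the compensated indicators $M_v(s):=\ind{T_v\le s}-w_v\min\{s,T_v\}$ are independent martingales with mean zero and variance $1-e^{-sw_v}\le sw_v$. Write
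\[
F(s)=M(s)+\int_0^sD(r)\dd r,\qquad
M(s):=\frac\tau n\sum_vw_vM_v(s),\qquad
D(r):=\frac\tau n\sum_vw_v^2\ind{T_v>r}.
\]
Then $M$ is a martingale with mean zero and $\E M(s)^2\le\tau^2s\,\E w_1^3/n$. The terms of $D(r)$ are independent, so $\Var D(r)\le\tau^2\,\E w_1^4/n$. Doob's $L^2$ inequality yields
\[
\E\sup_{s\le2\sigma}|F(s)-\E F(s)|
\le2\sqrt{\E M(2\sigma)^2}+\int_0^{2\sigma}\sqrt{\Var D(r)}\dd r
=O\Bigl(\frac{\sqrt\sigma+\sigma}{\sqrt n}\Bigr).
\]
This suffices because $\sigma<t=O(1)$.\qed

\subsection{Proof of Lemma~\ref{lem:f}: shape of $f$ and $\rho_\alpha$}
We have $\ph_q'=-(1+q/\alpha)\ph_{q+1}$ and $e^{-(1+q/\alpha_0)s}\le\ph_q(s)\le1$. Thus $f(s)=(1+\eps)s\,h(s)$, where
\[
h(s):=\int_0^1\ph_2(rs)\dd r,\qquad
-h'(s)=(1+2/\alpha)\int_0^1r\ph_3(rs)\dd r.
\]
Since $\sigma<1+\eps_0$, we have $-h'=\Theta(1)$ on $[0,2\sigma]$. From $h(0)=1$ and $h(\sigma)=1/(1+\eps)$ we get
\[
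\eps=(1+\eps)\bigl(h(0)-h(\sigma)\bigr),\qquad
f(s)-s=(1+\eps)s\bigl(h(s)-h(\sigma)\bigr),
\]
and (a) follows by the mean value theorem. The first identity and \eqref{eq:rho} also give
\[
\frac{\rho_\alpha(\eps)}\eps=\frac{\int_0^1\ph_1(r\sigma)\dd r}{(1+\eps)\int_0^1-h'(r\sigma)\dd r}.
\]
The numerator is $1+O(\eps)$, and the denominator is $(1+2/\alpha)/2+O(\eps)$ and bounded away from zero. The function $h$ is jointly continuous in $(\alpha,s)$ and strictly decreasing in~$s$. So the root $\sigma$ of $h(\sigma)=1/(1+\eps)$ is continuous in $(\alpha,\eps)$, also at $\eps=0$, where it vanishes. The right-hand side is therefore positive and continuous on $[\alpha_0,\infty]\times[0,\eps_0]$, which proves~(b).\qed

\section{Size of the giant component: proofs of the theorems}\label{sec:giant}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Use the coupling of Lemma~\ref{lem:sellke}, and put
\[
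\rho:=\rho_\alpha(\eps),\qquad k:=\lceil\sqrt{\eps n}\,\rceil,\qquad \ell:=\lceil2\Delta n/\tau\rceil.
\]
The hypotheses give $\Delta\ll\sigma=\Theta(\eps)$, $\sqrt{\eps/n}\ll\eps\Delta$ and $\sqrt n\ll\Delta n\ll n$. We claim that whp
\begin{gather}
F(s)>s\ \text{ for all }s\in[\Delta,\sigma-\Delta],
\qquad \mu([k])+F(\sigma+\Delta)\le\sigma+\Delta,\label{eq:E1}\\
|V(\Delta)|\le2\Delta n,\qquad
\bigl||V(\sigma\pm\Delta)|-\rho n\bigr|\le2\Delta n,\qquad
\mu([\ell])\ge\Delta.\label{eq:E2}
\end{gather}
Indeed, by Lemma~\ref{lem:F} and $f(2\sigma)\le2\sigma$,
\[
\E\Bigl[\mu([k])+\sup_{s\le2\sigma}|F(s)-f(s)|\Bigr]
=O\bigl(k/n+\sqrt{\eps/n}+\eps|\tau-t|\bigr)=o(\eps\Delta).
\]
By Lemma~\ref{lem:f}(a), there is a constant $c>0$ such that $f(s)-s\ge c\eps\Delta$ on $[\Delta,\sigma-\Delta]$ and $f(s)-s\le-c\eps\Delta$ at $s=\sigma+\Delta$. So \eqref{eq:E1} follows from Markov's inequality. Next, $|V(s)|$ is binomial with parameters $n$ and $1-\ph_0(s)$. The function $1-\ph_0$ is $1$-Lipschitz, vanishes at $0$, and equals $\rho$ at~$\sigma$. Also $\mu([\ell])$ has mean at least $2\Delta$ and variance $O(\Delta/n)$. So \eqref{eq:E2} follows from Chebyshev's inequality.

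\smallskip\noindent\emph{Lower bound.}
Suppose that \eqref{eq:E1}--\eqref{eq:E2} hold. Let $j$ be minimal with $\mu(U_j)\ge\Delta$; then $1\le j\le\ell$, since $[\ell]\subseteq U_\ell$. Lemma~\ref{lem:sellke}(a) gives $F(\mu(U_j))\le\mu(U_j)$, so \eqref{eq:E1} forces $\mu(U_j)>\sigma-\Delta$. By Lemma~\ref{lem:sellke}(a) again, $U_j\supseteq V(\sigma-\Delta)$ and $U_{j-1}\subseteq[\ell]\cup V(\Delta)$. Therefore
\[
L_1\ge|U_j\setminus U_{j-1}|\ge|V(\sigma-\Delta)|-|V(\Delta)|-\ell\ge\rho n-4\Delta n-\ell.
\]
As $\ell=O(\Delta n)$, this is the first bound in \eqref{eq:goal}.

\smallskip\noindent\emph{Upper bound.}
Lemma~\ref{lem:sellke}(b) and \eqref{eq:E1}--\eqref{eq:E2} show that whp
\[
|U_k|\le k+|V(\sigma+\Delta)|\le\rho n+3\Delta n.
\]
In any fixed graph on $[n]$, a uniformly random $k$-set misses a given component of size $y$ with probability at most $e^{-ky/n}$, and $ye^{-ky/n}\le n/(ek)$. So among the two largest components, those that the set misses have expected total size at most $n/k$. The unconditional law of $H(\tau)$ is invariant under permutations of the vertices, so we may replace the random set by $[k]$ and obtain
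\[
\E\max\bigl\{L_1+L_2-|U_k|,\,0\bigr\}\le n/k=o(\Delta n).
\]
By Markov's inequality, whp $L_1+L_2\le|U_k|+\Delta n\le\rho n+4\Delta n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:error}]
For $\tau=O(1)$, the number of edges of $H(\tau)$ has mean
\[
\binom n2\E\bigl(1-e^{-\tau w_1w_2/n}\bigr)=\tau n/2+O(1).
\]
Its variance is $O(n)$: disjoint pairs are independent, one pair is an edge with probability at most $\tau/n$, and two pairs that share one vertex are both edges with probability at most $\tau^2\,\E w_1^2/n^2$.

Take $\Delta$ as in Theorem~\ref{thm:H}, and choose $\eta$ with $n^{-1/2}\ll\eta\ll\Delta$. By Chebyshev's inequality, whp
\[
H(t-\eta)\subseteq H_m\subseteq H(t+\eta).
\]
Adding edges cannot decrease $L_1$. Nor can it decrease $L_1+L_2$, because two old components lie within at most two new ones. Theorem~\ref{thm:H} at the times $t\pm\eta$ thus shows that $H_m$ satisfies \eqref{eq:goal} whp. By Lemma~\ref{lem:transfer}, so does $\G$. Hence whp
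\[
|L_1(\G)-\rho_\alpha(\eps)n|\le C\Delta n
\qquad\text{and}\qquad
L_2(\G)\le2C\Delta n.
\]
Since $\eps^3n\to\infty$, we may take $\Delta n=\omega\sqrt{n/\eps}$ with $\omega\to\infty$ arbitrarily slowly. This gives the stated $\Op$ bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:f}(b) and compactness, $\rho_\alpha(\eps)/\eps$ is uniformly continuous and bounded away from zero in the relevant range. So $\rho_{\alpha(n)}(\eps)=(1+o(1))\rho_a(\eps)=\Theta(\eps)$. As $\sqrt{n/\eps}=o(\eps n)$, the claims on $L_1$ and $L_2$ follow from Theorem~\ref{thm:error}. Lemma~\ref{lem:f}(b) also gives the listed properties of $\rho_a$, apart from the bound $\rho_a(\eps)<2\eps$, which is checked in Appendix~\ref{sec:app}.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{The multigraph variant}
In the multigraph process of~\cite{Pittel,JW}, any pair $uv$ is added with probability proportional to $2(d_u+\alpha)(d_v+\alpha)$, and a loop at $v$ with probability proportional to $(d_v+\alpha)(d_v+\alpha+1)$. Both theorems hold for it as well, and Lemma~\ref{lem:transfer} is not needed. Let copies of $uv$ arrive as a Poisson process of rate $w_uw_v/n$, and loops at $v$ at rate $w_v^2/(2n)$. The equalities in \eqref{eq:pH}, with a factor $2$ removed for each loop, show that the first $m$ arrivals have exactly the law of the multigraph process. At time $\tau$ the components are those of $H(\tau)$. The number of arrivals by then is Poisson with conditional mean $\tau W^2/(2n)$, and so equals $\tau n/2+\Op(\sqrt n)$. The proof of Theorem~\ref{thm:error} therefore applies.

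\subsection{The second largest component}
Janson and Warnke~\cite{JW} pose the problem of showing that whp $L_2=O(\eps^{-2}\log(\eps^3n))$ in the barely supercritical phase. Theorem~\ref{thm:error} improves their bound $\op(\eps n)$ to $\Op(\eps^{-2}\sqrt{\eps^3n})$, but does not settle that problem.

\appendix
\section{Compatibility with previous work}\label{sec:app}
Put $\xi:=\ph_1(\sigma)\in(0,1)$, so that the equation $f(\sigma)=\sigma$ reads $\sigma=t(1-\xi)$. For $\alpha<\infty$, substitution in \eqref{eq:def}--\eqref{eq:rho} gives
\[
\xi=\Bigl(1+\frac{(1+\eps)(1-\xi)}{\alpha+1}\Bigr)^{-(\alpha+1)},
\qquad
\rho_\alpha(\eps)=1-\xi^{\alpha/(\alpha+1)}.
\]
For $\alpha=\infty$ it gives $\rho_\infty(\eps)=1-\xi$ and $1-\rho_\infty(\eps)=e^{-(1+\eps)\rho_\infty(\eps)}$. These are the equations that define $\rho_\alpha$ in~\cite{JW}. The upper bound on $\rho_\alpha$ follows as it does there: $y:=1-\xi$ satisfies
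\[
y+y^2/2<-\log\xi\le(1+1/\alpha)\sigma=(1+\eps)y,
\]
and so $\rho_\alpha(\eps)\le y<2\eps$.

\end{document}
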